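# A short completeness proof for the calculus of neo-Peircean relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus of neo-Peircean relations is an algebraic presentation of first-order logic. Bonchi, Di Giorgio, Haydon and Sobociński proved it complete by adapting Henkin's argument, with a second argument for empty domains. We give a direct proof that covers arbitrary theories, over signatures of any cardinality, in a single case. The signature and the theory stay fixed throughout, so no deduction theorem and no elimination of constants are needed. Nor do we need to show that the homsets are Boolean algebras. Witnesses are projections, and the interaction between the white and black structures enters the construction through two short lemmas.

## 1. Introduction

Peirce's calculus of relations [Pei83] expresses a part of first-order logic without variables. Tarski [Tar41] asked for its axioms, and Monk [Mon64] showed that finitely many equations cannot suffice. Bonchi, Di Giorgio, Haydon and Sobociński [BDHS24, BDHS26] obtained a positive answer for a richer calculus, that of *neo-Peircean relations*, whose terms have any number of inputs and outputs. Their main theorem says that the laws of cartesian and linear bicategories, suitably combined, derive every valid inclusion.

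Their proof follows Henkin [Hen49]. It first develops converse, complement and the Boolean structure of homsets. It then proves a deduction theorem by induction on derivations. A second induction on derivations erases constants, so that witnesses can be added safely. Adding a witness may make a theory contradictory when its models are all empty, and such theories receive a separate completeness proof.

The proof in this paper has the following features:

1. It works inside one fixed preorder of terms and never analyses a derivation.
2. It uses no joins and no Boolean laws.
3. It treats empty and non-empty domains together.
4. Its only imported results are elementary properties of cartesian bicategories [CW87].

**Null terms.** Call a term *null* if it is provably contained in the difference relation. For actual relations, this means irreflexive. We need two properties: $a;b$ is null exactly when $b;a$ is, and a term is null whenever its intersection with the identity is.

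**Stages.** A *stage* is a non-null term below an identity. One may think of it as a non-empty set of tuples, on which maps act as variable elements. To decide a statement, we shrink the stage. To provide a witness, we add wires and use the new projections. Both steps come from the two properties above, and Lindenbaum's construction then yields a model. The use of functions with a common domain as elements comes from the representation theory of relation algebras and allegories [Mad78, FS90].

**Synopsis.** The calculus and the theorem are recalled in § 2, and cartesian bicategories in § 3. Null terms are studied in § 4 and stages in § 5. The model is built in § 6. In § 7 we discuss related work and record which axioms were used.

## 2. Neo-Peircean Relations

We recall the calculus of [BDHS26] in term notation.

**Syntax.** Fix a set $\Sigma$ of symbols $R$, each with a type $n\to m$, where $n,m\in\mathbb N$. The *white* constants are $R^\circ:n\to m$ and

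$$\mathsf I_0:0\to0,\quad \mathsf I_1:1\to1,\quad \sigma:2\to2,\quad \Delta:1\to2,\quad \varepsilon:1\to0,\quad \nabla:2\to1,\quad \eta:0\to1 .$$

The *black* constants are $R^\bullet:m\to n$ and $\mathsf D_0,\mathsf D_1,\sigma^\bullet,\Delta^\bullet,\varepsilon^\bullet,\nabla^\bullet,\eta^\bullet$, typed like their white counterparts. Terms are built with white and black compositions, written $;$ and $\bullet$ in diagrammatic order, and white and black monoidal products, written $\otimes$ and $\boxtimes$. We often write $ab$ for $a;b$. Juxtaposition binds most tightly.

The $n$-wire terms $\mathsf I_n,\Delta_n,\varepsilon_n,\nabla_n,\eta_n$ are assembled from the white constants in the usual way. Their black versions $\mathsf D_n,\Delta_n^\bullet,\dots$ are assembled likewise. We omit subscripts that can be inferred.

For $c:n\to m$, the term $c^\perp:m\to n$ is obtained by reflecting $c$ and exchanging its colours. Formally, $(\cdot)^\perp$ is the involution on terms with

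$$\mathsf I^\perp=\mathsf D,\quad \sigma^\perp=\sigma^\bullet,\quad \Delta^\perp=\nabla^\bullet,\quad \nabla^\perp=\Delta^\bullet,\quad \varepsilon^\perp=\eta^\bullet,\quad \eta^\perp=\varepsilon^\bullet,\quad (R^\circ)^\perp=R^\bullet,$$

$$(a;b)^\perp=b^\perp\bullet a^\perp,\qquad (a\otimes b)^\perp=a^\perp\boxtimes b^\perp .$$

Up to the symmetric monoidal laws, $\Delta_n^\perp=\nabla_n^\bullet$ and $\nabla_n^\perp=\Delta_n^\bullet$ for all $n$.

**Semantics.** An *interpretation* consists of a set $X$, possibly empty, and a relation $\rho(R)\subseteq X^n\times X^m$ for every $R:n\to m$. Each term $c:n\to m$ then denotes a relation $[\![c]\!]\subseteq X^n\times X^m$.

The *wirings* $p\in\{\mathsf I_0,\mathsf I_1,\sigma,\Delta,\varepsilon\}$ denote the graphs of functions $\hat p$ on tuples. These are the identity in the first two cases, and

$$\hat\sigma(v,w)=(w,v),\qquad \hat\Delta(v)=(v,v),\qquad \hat\varepsilon(v)=() .$$

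The constants $\nabla$ and $\eta$ denote the converses of $[\![\Delta]\!]$ and $[\![\varepsilon]\!]$, and $R^\circ$ denotes $\rho(R)$. The operations $;$ and $\otimes$ are relational composition and product. The black constants and operations are their De Morgan duals, so that

$$[\![c^\perp]\!]=[\![c]\!]^\perp,\qquad\text{where } S^\perp=\{(y,x)\mid (x,y)\notin S\}. \tag{1}$$

For instance, $\mathsf D_n$ denotes $\neq$, and $(x,z)\in[\![a\bullet b]\!]$ iff every $y$ has $(x,y)\in[\![a]\!]$ or $(y,z)\in[\![b]\!]$.

**Axioms.** An equation abbreviates two inequalities.

**(A1)** Each colour satisfies the laws of strict symmetric monoidal categories.

**(A2)** The pair $(\Delta,\varepsilon)$ is a commutative comonoid, $(\nabla,\eta)$ is a commutative monoid, and

$$\Delta\nabla=\mathsf I,\qquad (\Delta\otimes \mathsf I)(\mathsf I\otimes\nabla)=(\mathsf I\otimes\Delta)(\nabla\otimes \mathsf I),$$

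$$\nabla\Delta\le \mathsf I,\qquad \mathsf I\le\varepsilon\eta,\qquad \eta\varepsilon\le \mathsf I_0,\qquad c\Delta_m\le\Delta_n(c\otimes c),\qquad c\,\varepsilon_m\le\varepsilon_n .$$

The laws not involving $c$ pass from one wire to $n$ wires by taking monoidal products. The black structure satisfies the same laws with the order reversed.

**(A3)** Linear distributivity holds: $a(b\bullet c)\le ab\bullet c$ and $(a\bullet b)c\le a\bullet bc$.

**(A4)** The linear strengths hold:

- $(a\bullet b)\otimes(c\bullet d)$ is below both $(a\otimes c)\bullet(b\boxtimes d)$ and $(a\boxtimes c)\bullet(b\otimes d)$;
- $ab\boxtimes cd$ is above both $(a\boxtimes c)(b\otimes d)$ and $(a\otimes c)(b\boxtimes d)$.

Moreover, $\mathsf I_{n+m}\le \mathsf I_n\boxtimes \mathsf I_m$ and $\mathsf D_n\otimes \mathsf D_m\le \mathsf D_{n+m}$.

**(A5)** Every constant $g$ of either colour satisfies $\mathsf I\le g\bullet g^\perp$ and $g^\perp g\le \mathsf D$. For identities, this already follows from (A1).

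**(A6)** On every object $n$, as in [BDHS26, Definition 6.1], the linear Frobenius laws hold. These are

$$(\Delta^\bullet\otimes \mathsf I)(\mathsf I\otimes\nabla)=(\mathsf I\otimes\Delta)(\nabla^\bullet\otimes \mathsf I),\qquad (\Delta\otimes \mathsf I)(\mathsf I\otimes\nabla^\bullet)=(\mathsf I\otimes\Delta^\bullet)(\nabla\otimes \mathsf I),$$

and the two laws obtained from them by exchanging colours.

The list in [BDHS26] also includes (A5) for $n$-wire (co)monoids and symmetries. Those are instances of Lemma 4.1 below.

A *theory* $\mathbb T$ is a set of pairs $(a,b)$ of terms of equal type. A *model* of $\mathbb T$ is an interpretation in which $[\![a]\!]\subseteq[\![b]\!]$ for all these pairs. Let $\le_{\mathbb T}$ be the least preorder that contains $\mathbb T$ and the axioms and makes the four operations monotone.

**Theorem 2.1** ([BDHS26]). *For every theory $\mathbb T$ and all terms $c,d:n\to m$, we have $c\le_{\mathbb T}d$ if and only if $[\![c]\!]\subseteq[\![d]\!]$ in every model of $\mathbb T$.*

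The case $\mathbb T=\varnothing$ is the main theorem, stated in § 3 of [BDHS26]. The general form appears in § 8 of that paper.

*Proof of soundness.* The four operations are monotone on relations, so it suffices to check the axioms. Complementation exchanges colours and reverses inclusion, which halves the work.

Axioms (A1) and (A2) are the familiar cartesian bicategory structure of relations. The first law in (A3) says that $\exists y\,(A\wedge\forall z\,(B\vee C))$ implies $\forall z\,(\exists y\,(A\wedge B)\vee C)$, where $z$ is not free in $A$ and $y$ is not free in $C$. The strengths in (A4) reduce to the implication from $(A\vee B)\wedge(C\vee E)$ to $(A\wedge C)\vee B\vee E$. Its last two laws say that a conjunction implies a disjunction. By (1), axiom (A5) expresses excluded middle and non-contradiction.

Both sides of the first law in (A6) relate $(x,z)$ to $(y,z')$ exactly when $z=z'$ and $x,y,z$ are not all equal. The second law is checked in the same way. ∎

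From now on we fix $\mathbb T$ and write $\le$ for $\le_{\mathbb T}$. An equation between terms means inequality in both directions.

## 3. Cartesian Bicategories

By (A1) and (A2), terms modulo $=$ form, under $;$ and $\otimes$, a *bicategory of relations* in the sense of Carboni and Walters. Put $\mathrm{cup}_n=\eta_n\Delta_n$. A *map* is an arrow $f$ with $f\Delta=\Delta(f\otimes f)$ and $f\varepsilon=\varepsilon$. We use the following standard facts.

**Proposition 3.1** ([CW87, Theorems 1.6 and 2.4, Lemma 2.5]).

1. *Each homset has meets $a\cap b=\Delta(a\otimes b)\nabla$ and a greatest element $\varepsilon\eta$.*
2. *The cups give a self-dual compact closed structure. The converse of $a:n\to m$ is determined by $\mathrm{cup}_n(a\otimes \mathsf I)=\mathrm{cup}_m(\mathsf I\otimes a^\dagger)$. Converse is a monotone involution that reverses composition and preserves identities and $\otimes$. It exchanges $\Delta$ with $\nabla$, and $\varepsilon$ with $\eta$.*
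3. *Every map $f$ satisfies $\mathsf I\le ff^\dagger$ and $f^\dagger f\le \mathsf I$. Maps form a category with finite products given by $\otimes$. The projections are $\mathsf I\otimes\varepsilon$ and $\varepsilon\otimes \mathsf I$, and the pairing is $\langle f,g\rangle=\Delta(f\otimes g)$.*

We also need a well-known instance of Freyd's modular law [FS90].

**Lemma 3.2.** *If $e\le \mathsf I$ and $e\le ur$, then $e\le uu^\dagger$. In particular, every $e\le \mathsf I$ satisfies $e=e^\dagger=ee$.*

*Proof.* The Frobenius law gives $\Delta=(\mathsf I\otimes\mathrm{cup})(\nabla\otimes \mathsf I)$. Taking converses in (A2) gives $\nabla u\le(u\otimes u)\nabla$. Hence

$$\Delta(u\otimes \mathsf I)=(\mathsf I\otimes\mathrm{cup})(\nabla u\otimes \mathsf I)\le\big(u\otimes\mathrm{cup}(u\otimes \mathsf I)\big)(\nabla\otimes \mathsf I)=u\,\Delta(\mathsf I\otimes u^\dagger).$$

Composing with $(r\otimes \mathsf I)\nabla$ yields $ur\cap \mathsf I\le u(r\cap u^\dagger)\le uu^\dagger$.

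For the last claim, take $u=e$ and $r=\mathsf I$. Then $e\le ee^\dagger\le e^\dagger$, so $e=e^\dagger$ and $e\le ee\le e$. ∎

## 4. Linear Adjoints and Null Terms

The first two lemmas of this section are known. They go back to Peirce [Pei83] and appear in [CKS00, BDHS26]. We include their proofs.

**Lemma 4.1.** *Every term $c$ satisfies $\mathsf I\le c\bullet c^\perp$ and $c^\perp c\le \mathsf D$.*

*Proof.* We use induction on $c$. Constants are covered by (A5). For $c=ab$, the induction hypothesis and (A3) give

$$\mathsf I\le a\bullet a^\perp\le a(b\bullet b^\perp)\bullet a^\perp\le ab\bullet b^\perp\bullet a^\perp,$$

$$(b^\perp\bullet a^\perp)ab\le(b^\perp\bullet a^\perp a)b\le b^\perp b\le \mathsf D .$$

For $c=a\bullet b$, they give

$$\mathsf I\le a\bullet a^\perp\le a\bullet(b\bullet b^\perp)a^\perp\le a\bullet b\bullet b^\perp a^\perp,$$

$$b^\perp a^\perp(a\bullet b)\le b^\perp(a^\perp a\bullet b)\le b^\perp b\le \mathsf D .$$

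For both $c=a\otimes b$ and $c=a\boxtimes b$, the strengths (A4) give

$$\mathsf I\le(a\bullet a^\perp)\otimes(b\bullet b^\perp)\le c\bullet c^\perp,\qquad c^\perp c\le a^\perp a\boxtimes b^\perp b\le \mathsf D .\qquad∎$$

A term $a:n\to n$ is **null** if $a\le \mathsf D_n$.

**Lemma 4.2** (Rotation). *For $a:n\to m$ and $b:m\to n$,*

$$ab\text{ is null}\iff a\le b^\perp\iff ba\text{ is null}.$$

*In particular, $c\le d$ iff $cd^\perp$ is null.*

*Proof.* Apply Lemma 4.1 to both $b$ and $b^\perp$. If $a\le b^\perp$, then $ab\le b^\perp b\le \mathsf D$ and $ba\le bb^\perp\le \mathsf D$. If $ab$ is null, then

$$a\le a(b\bullet b^\perp)\le ab\bullet b^\perp\le b^\perp .$$

If $ba$ is null, then $a\le(b^\perp\bullet b)a\le b^\perp\bullet ba\le b^\perp$. ∎

The next lemma is our only use of the linear Frobenius laws.

**Lemma 4.3** (Diagonal). *If $\mathsf I\cap a$ is null, then $a$ is null.*

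*Proof.* Let $t=\Delta(a\otimes \mathsf I)$. Since $t\nabla=a\cap \mathsf I$ is null, rotation gives $t\le\nabla^\perp=\Delta^\bullet$. Therefore

$$\begin{aligned}
a&=\Delta(a\otimes\Delta\nabla\varepsilon) &&(\Delta\nabla=\mathsf I\text{ and counit})\\
&=\Delta(t\otimes \mathsf I)(\mathsf I\otimes\nabla)(\mathsf I\otimes\varepsilon)&&(\text{coassociativity})\\
&\le\Delta(\Delta^\bullet\otimes \mathsf I)(\mathsf I\otimes\nabla)(\mathsf I\otimes\varepsilon)&&(t\le\Delta^\bullet)\\
&=\Delta(\mathsf I\otimes\Delta)(\nabla^\bullet\otimes \mathsf I)(\mathsf I\otimes\varepsilon)&&(\text{A6})\\
&=\Delta\nabla^\bullet&&(\text{counit}).
\end{aligned}$$

The last term is $\Delta\Delta^\perp$, which is null. ∎

## 5. Stages and Facts

Let $\kappa$ be the cardinality of the set of terms, which is infinite. Fix a set of $\kappa$ *variables*. They will name the elements of the model and never occur inside terms.

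**Definition 5.1.** A *fact* is a formal expression $x[c]y$, where $c:n\to m$ is a term and $x,y$ are tuples of $n$ and $m$ variables, with repetitions allowed. Its *opposite* is $(x[c]y)^\perp=y[c^\perp]x$.

A *stage* on $k$ is a non-null $e\le \mathsf I_k$. An *environment* $(e,\alpha)$ is a stage on some $k$, together with an assignment $\alpha$ of maps $k\to1$ to some of the variables. For a tuple $x$, put $\alpha(x)=\langle\alpha(x_1),\dots,\alpha(x_n)\rangle$. For the empty tuple this is $\varepsilon_k$.

The fact $x[c]y$ *holds* in $(e,\alpha)$ if $\alpha$ is defined on $x$ and $y$, and

$$e\le\alpha(x)\,c\,\alpha(y)^\dagger .$$

A finite set of facts is *realisable* if all its members hold in one environment.

To see the idea, read the terms as relations. A stage is then a non-empty subset of $X^k$, and a fact holds if it is true at every point of that subset.

**Lemma 5.2.** *In any environment, the following rules are valid for tuples of assigned variables.*

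- **(R1)** *If $a\le b$, then $x[a]y$ implies $x[b]y$.*
- **(R2)** *$x[a]y$ and $y[b]z$ imply $x[a;b]z$.*
- **(R3)** *$xx'[a\otimes b]yy'$ holds iff both $x[a]y$ and $x'[b]y'$ hold.*
- **(R4)** *$x[a]y$ holds iff $y[a^\dagger]x$ holds.*
- **(R5)** *$x[\mathsf I]x$ holds. For a wiring $p$, the fact $x[p]y$ holds iff $\hat p(x)[\mathsf I]y$ holds.*
- **(R6)** *A fact and its opposite do not both hold.*

*Proof.* Write $f,g,h,f',g'$ for the maps assigned to $x,y,z,x',y'$. Rule (R1) is monotonicity. For (R2),

$$e=ee\le fag^\dagger gbh^\dagger\le fabh^\dagger .$$

For (R3),

$$\langle f,f'\rangle(a\otimes b)\langle g,g'\rangle^\dagger=\Delta(fag^\dagger\otimes f'bg'^\dagger)\nabla=fag^\dagger\cap f'bg'^\dagger .$$

Rule (R4) follows from $e=e^\dagger$. Rule (R5) follows from $e\le \mathsf I\le ff^\dagger$ and from $\alpha(x)\,p=\alpha(\hat p(x))$, which holds in any category with finite products.

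For (R6), suppose that $x[c]y$ and $y[c^\perp]x$ hold. By (R2), $e\le fcc^\perp f^\dagger$. This term rotates to $cc^\perp f^\dagger f\le cc^\perp\le \mathsf D$. So $e$ is null, a contradiction. ∎

There are two ways to enlarge a realisable set. The first shrinks the stage and the second adds wires.

**Lemma 5.3** (Decision). *Let $\Psi$ be realisable, and let $\varphi$ be a fact whose variables occur in $\Psi$. Then $\Psi\cup\{\varphi\}$ or $\Psi\cup\{\varphi^\perp\}$ is realisable.*

*Proof.* Let $(e,\alpha)$ realise $\Psi$, and suppose that $\varphi=x[c]y$ does not hold there. Put $f=\alpha(x)$ and $g=\alpha(y)$. Then $f^\dagger eg\not\le c$, since otherwise $e\le ff^\dagger egg^\dagger\le fcg^\dagger$.

By rotation, $f^\dagger egc^\perp$ is not null, and so neither is $egc^\perp f^\dagger$. By Lemma 4.3,

$$e'=\mathsf I\cap egc^\perp f^\dagger$$

is a stage. Lemma 3.2 gives $e'\le ee^\dagger=e$, so $\Psi$ holds in $(e',\alpha)$. Since $e'\le gc^\perp f^\dagger$, the fact $\varphi^\perp$ holds there too. ∎

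**Lemma 5.4** (Witness). *Let $\Psi$ be realisable and contain $x[a;b]z$, where $a:n\to m$. Let $y$ be a tuple of $m$ distinct variables not occurring in $\Psi$. Then $\Psi\cup\{x[a]y,\ y[b]z\}$ is realisable.*

*Proof.* Let $(e,\alpha)$ realise $\Psi$, with $e$ a stage on $k$. Put $f=\alpha(x)$ and $h=\alpha(z)$. Let $p:k+m\to k$ and $q:k+m\to m$ be the projections, and define

$$u=(efa\otimes \mathsf I_m)\nabla_m,\qquad w=u\,b\,h^\dagger p^\dagger .$$

We have

$$u\le p\,efa,\qquad u\le q,\qquad p^\dagger u=efa .$$

The two inequalities follow by replacing one factor of $efa\otimes \mathsf I$ with the greatest element $\varepsilon\eta$ and using the unit law. The equation is the unit law, since $p^\dagger=\mathsf I\otimes\eta$.

The term $w$ rotates to $p^\dagger ubh^\dagger=e\,fabh^\dagger\ge ee=e$, so it is not null. By Lemma 4.3, $e'=\mathsf I\cap w$ is a stage on $k+m$. Apply Lemma 3.2 twice, first with left factor $pe$ and then with left factor $u$. This gives the first two lines below, and $u\le q$ gives the third:

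$$\begin{aligned}
e'&\le pe(pe)^\dagger=p\,e\,p^\dagger,\\
e'&\le uu^\dagger\le(pf)\,a\,q^\dagger,\\
e'&\le w\le q\,b\,(ph)^\dagger .
\end{aligned}$$

Put $\beta(v)=p\,\alpha(v)$ for the variables $v$ of $\Psi$. Assign the $m$ components of $q$ to the variables of $y$, so that $\beta(y)=q$. By the first line, every fact of $\Psi$ holds in $(e',\beta)$. The other two lines say that $x[a]y$ and $y[b]z$ hold. ∎

## 6. Completeness

Call a set of facts *consistent* if all its finite subsets are realisable. We first extend a realisable fact to a maximal consistent set, and then read off a model.

### 6.1. A maximal consistent set

**Lemma 6.1.** *Every realisable fact $\varphi_0$ belongs to a maximal consistent set $\Phi$ with the following property: whenever $x[a;b]z\in\Phi$, there is a tuple $y$ with $x[a]y,\ y[b]z\in\Phi$.*

*Proof.* List all facts as $(\varphi_\xi)_{\xi<\kappa}$, beginning with $\varphi_0$. Start from the empty set and take unions at limit ordinals.

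At step $\xi$, add $\varphi_\xi$ if the result is consistent. If it is, and $\varphi_\xi$ has the form $x[a;b]z$, also add $x[a]y$ and $y[b]z$ for a tuple $y$ of distinct unused variables. Such variables exist because fewer than $\kappa$ have been used. Consistency is preserved, by Lemma 5.4 applied to the finite subsets containing $\varphi_\xi$.

The union $\Phi$ of the chain is consistent. A fact consistent with $\Phi$ was accepted at its own step, together with any witnesses it requires. This proves both maximality and the stated property. ∎

Fix such a $\Phi$, and let $W$ be the set of variables that occur in it.

**Lemma 6.2.** *For every fact $\varphi$ over $W$, exactly one of $\varphi$ and $\varphi^\perp$ belongs to $\Phi$. Rules (R1)–(R5) remain valid over $W$ when "holds" is read as "belongs to $\Phi$".*

*Proof.* By (R6), $\Phi$ does not contain both. Suppose it contains neither. By maximality, there is a finite $\Psi\subseteq\Phi$ such that neither $\Psi\cup\{\varphi\}$ nor $\Psi\cup\{\varphi^\perp\}$ is realisable. We may enlarge $\Psi$ to mention all variables of $\varphi$, and this contradicts Lemma 5.3.

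Each of (R1)–(R5) consists of implications with finitely many premises. Suppose the premises of one of them are in $\Phi$, but its conclusion $\psi$ is not. Then $\psi^\perp\in\Phi$, so some environment realises the premises together with $\psi^\perp$. By Lemma 5.2 it also realises $\psi$, against (R6). ∎

### 6.2. The model

For $c:n\to m$, let

$$F(c)=\{(x,y)\in W^n\times W^m\mid x[c]y\in\Phi\}.$$

By Lemmas 6.1 and 6.2, $F$ is monotone and

$$\begin{aligned}
F(a;b)&=F(a);F(b), & F(a\otimes b)&=F(a)\otimes F(b),\\
F(a^\dagger)&=F(a)^\dagger, & F(a^\perp)&=F(a)^\perp .
\end{aligned}\tag{2}$$

The relation $\sim\;=F(\mathsf I_1)$ is reflexive by (R5), and it is symmetric and transitive by (2). Moreover, $F(\mathsf I_n)$ is $\sim$ taken componentwise. Since $F(c)=F(\mathsf I_n);F(c);F(\mathsf I_m)$, membership in $F(c)$ depends only on the $\sim$-classes of the variables.

Thus $F(c)$ descends to a relation $G(c)$ on tuples from $X=W/{\sim}$. The assignment $G$ is again monotone and satisfies (2). Interpret $\Sigma$ on $X$ by $\rho(R)=G(R^\circ)$.

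**Proposition 6.3.** *In this interpretation, $[\![c]\!]=G(c)$ for every term $c$.*

*Proof.* The claim holds for $R^\circ$ by definition. For a wiring $p$, rule (R5) says that $G(p)$ is the graph of $\hat p$. The claim for $\nabla=\Delta^\dagger$ and $\eta=\varepsilon^\dagger$ then follows from (2).

By (1) and (2), the set of terms satisfying the claim is closed under $;$, $\otimes$ and $(\cdot)^\perp$. These operations generate every term from the white constants. Indeed, each black constant is $g^\perp$ for a white constant $g$, and

$$a\bullet b=(b^\perp;a^\perp)^\perp,\qquad a\boxtimes b=(a^\perp\otimes b^\perp)^\perp$$

are literal identities of terms. ∎

*Proof of Theorem 2.1.* Soundness was proved in § 2. Suppose that $c\not\le d$, where $c,d:n\to m$. By Lemmas 4.2 and 4.3, $e=\mathsf I\cap cd^\perp$ is a stage on $n$. Assign the projections $n\to1$ to a tuple $x$ of distinct variables, so that $\alpha(x)=\mathsf I_n$. Then $x[c;d^\perp]x$ holds in $(e,\alpha)$.

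Extend this fact to $\Phi$ by Lemma 6.1 and form the interpretation above. It is a model of $\mathbb T$, by Proposition 6.3 and the monotonicity of $G$. If $\bar x$ is the tuple of classes of $x$, then $(\bar x,\bar x)\in[\![c]\!];[\![d]\!]^\perp$. Hence some $\bar y$ satisfies $(\bar x,\bar y)\in[\![c]\!]$ and $(\bar x,\bar y)\notin[\![d]\!]$. ∎

**Remark 6.4.** Nothing in the argument requires $W$ to be inhabited. Taking $c=\mathsf I_0$ and $d=\mathsf D_0$ shows that every non-contradictory theory has a model. This includes the theories whose models are all empty, for which $\Phi$ contains no variables.

## 7. Concluding Remarks

The outline of § 6 is the classical one of Lindenbaum and Henkin [Hen49]. Isolating Lemmas 5.3 and 5.4 as closure conditions on finite sets follows Smullyan's method of consistency properties [Smu63].

The closest ancestor of § 5 is Maddux's proof that tabular relation algebras are representable [Mad78], which builds points from functional elements. See also the representation of tabular allegories in [FS90] and the step-by-step constructions in [HH97]. Those results start from meets and converse and, for relation algebras, from Boolean laws. Our contribution is to run such a construction directly from the axioms of [BDHS26], with Lemmas 4.2 and 4.3 in place of the Boolean structure. Lemma 4.3 also follows from the Boolean laws established in that paper.

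Another route to completeness would pass from first-order bicategories to Boolean hyperdoctrines [BDT24] and apply a completeness theorem for doctrines. Abbadini and Guffanti [AG26] give a self-contained proof of such a theorem that allows empty models. That route needs the translation into doctrines, followed by an iterated adjunction of constants. Neither step occurs here.

### 7.1. Fewer axioms

The completeness proof never used the black half of (A2) or the last two laws of (A4). From (A6) it used only

$$(\Delta^\bullet\otimes \mathsf I)(\mathsf I\otimes\nabla)\le(\mathsf I\otimes\Delta)(\nabla^\bullet\otimes \mathsf I).$$

The unused laws are sound, so they are derivable from the others. The following complement, which was not needed above, shows that it even suffices to assume this inequality on one wire.

**Proposition 7.1.** *Without further use of (A6), the case $n=1$ of Lemma 4.3 implies all its cases.*

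*Proof.* By compact closure, $a\mapsto\ulcorner a\urcorner=\mathrm{cup}(\mathsf I\otimes a)$ is an order isomorphism from arrows $n\to n$ to arrows $0\to 2n$. Sliding along cups gives $\ulcorner a\urcorner\ulcorner b\urcorner^\dagger=\eta(a\cap b)\varepsilon$. Write $a\mathrel{\#}b$ when this term is null, and define $\neg b$ by $\ulcorner\neg b\urcorner^\dagger=\ulcorner b\urcorner^\perp$. By rotation,

$$a\le b\iff a\mathrel{\#}\neg b .$$

On one wire, $\mathsf I\mathrel{\#}\neg \mathsf I$ gives $(\mathsf I\cap\neg \mathsf I)\mathrel{\#}\neg \mathsf D$. So $\mathsf I\cap\neg \mathsf I$ is null, and $\neg \mathsf I_1\le \mathsf D_1$ by hypothesis. Consequently $b\mathrel{\#}\mathsf D_1$ implies $b\le \mathsf I_1$.

Now let $t=\neg \mathsf D_n$ and let $\pi:n\to1$ be a projection. The term $\pi \mathsf D_1\pi^\dagger$ is null by rotation, so $\pi \mathsf D_1\pi^\dagger\mathrel{\#}t$. Sliding $\pi$ along the cups turns this into $\pi^\dagger t\pi\mathrel{\#}\mathsf D_1$. Hence $\pi^\dagger t\pi\le \mathsf I_1$, and so $t\le\pi\pi^\dagger$.

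By the calculation for (R3), the meet of the $n$ terms $\pi\pi^\dagger$ is $\mathsf I_n$. Thus $t\le \mathsf I_n$. It follows that $a\mathrel{\#}t$ iff $(\mathsf I\cap a)\mathrel{\#}t$. That is, $a$ is null iff $\mathsf I\cap a$ is null. ∎
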